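\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\def\d{{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodicity of nonlinear branching processes]{A short proof of exponential ergodicity for continuous-state nonlinear branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Wang on the exponential and strong ergodicity of continuous-state nonlinear branching processes. It combines a maximum principle with a coupling in which the jumps that are small compared with the current distance are independent. The original statement is false in one exceptional case, where the jumps have finite variation and the origin is absorbing. We identify this case, give an example, and prove the theorem in all other cases.

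\medskip
\noindent\textbf{Keywords:} nonlinear branching process; exponential ergodicity; strong ergodicity; coupling; maximum principle

\noindent\textbf{MSC 2020:} 60J25; 60J76; 60J80.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of the continuous-state nonlinear branching processes of \cite{LYZ}. Let $\nu$ be a measure on $(0,\infty)$, possibly zero, with $\int_0^\infty(z\wedge z^2)\,\nu(\d z)<\infty$. On a filtered probability space satisfying the usual hypotheses, take a Brownian motion $B$ and an independent Poisson random measure $N$ on $(0,\infty)^3$ with intensity $\d s\,\nu(\d z)\,\d u$ and compensated measure $\tilde N$. The process is the nonnegative solution of
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\gamma_0(X_s)\,\d s+\int_0^t\sqrt{\gamma_1(X_s)}\,\d B_s+\int_0^t\!\int_0^\infty\!\int_0^{\gamma_2(X_{s-})}z\,\tilde N(\d s,\d z,\d u),
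\end{equation}
where the coefficients are continuous on $\R_+=[0,\infty)$ and
\begin{itemize}
\item $\gamma_0(0)\ge0$;
\item $\gamma_1\ge0$ and $\gamma_1(0)=0$;
\item $\gamma_2$ is non-decreasing and $\gamma_2(0)=0$.
\end{itemize}
Classical continuous-state branching processes with finite mean and their logistic versions are special cases. As in \cite{LW}, we assume throughout that \emph{\eqref{sde} has a pathwise unique, non-explosive strong solution for each initial value}. We write $P_t$ for its semigroup, $\mathscr P_1$ for the probability measures on $\R_+$ with finite mean, and
$$m=\int_0^\infty z\,\nu(\d z)\in[0,\infty].$$

Friesen, Jin, Kremer and R\"udiger \cite{FJKR} obtained exponential ergodicity in the $L^1$-Wasserstein distance $W_1$ for uniformly dissipative drifts. Li and Wang \cite{LW} required dissipativity only at large distances, and also treated the total variation norm. Their proof rests on the refined basic coupling of Luo and Wang \cite{LuoW}. Coupling methods were later developed for linear branching rates in \cite{LLWZ} and for a two-species model in \cite{CLW}. Recently Li, Zheng and Zhou \cite{LZZ} proved strong ergodicity for a class of locally Lipschitz coefficients with $\gamma_0(0)>0$. They use the coupling of \cite{LW}, an irreducibility theorem proved by a time change, and Meyn--Tweedie theory. Their hypotheses neither contain nor are contained in those below.

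The following is \cite[Theorem 1.1]{LW}, with a correction that cannot be avoided. All references to \cite{LW} are to the arXiv version of September 2019.

\begin{theorem}\label{t1}
Suppose that, for some $l_0,k_1\ge0$, $k_2>0$ and $\delta\ge1$,
\begin{equation}\label{drift0}
\gamma_0(x)-\gamma_0(y)\le\begin{cases}k_1(x-y)\log\frac{4l_0}{x-y},&0<x-y\le l_0,\\-k_2(x-y)^\delta,&x-y>l_0,\end{cases}
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(1)] $\gamma_1>0$ on $(0,\infty)$, and $\liminf_{x\to0}\gamma_1(x)/x^\beta>0$ for some $\beta\in[1,2)$;
\item[(2)] $\nu(\d z)\ge c_0\I_{\{z\le1\}}z^{-1-\alpha}\,\d z$ and $\liminf_{x\to0}\gamma_2(x)/x^\beta>0$, where $c_0>0$, $\alpha\in(0,2)$ and $\beta\in[\alpha-1,\alpha)\cap(0,\infty)$;
\item[(3)] $\int_0^rz^2\,\nu(\d z)\ge c_0r^{2-\alpha}$ for $0<r\le1$, and $\gamma_2(x)-b_2x^\beta$ is non-decreasing, where $c_0,b_2>0$, $\alpha\in(1,2)$ and $\beta\in[1,\alpha)$.
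\end{itemize}
Exclude the following exceptional case:
\begin{itemize}
\item[(E)] $m<\infty$, $\gamma_0(0)=0$, and there is $x_*>0$ such that $\gamma_1(x_*)=0$, $\gamma_0(x_*)\ge m\gamma_2(x_*)$ and $P_t(x_*,\{0\})=0$ for all $t$.
\end{itemize}
Then there is a unique invariant probability measure $\mu$, it belongs to $\mathscr P_1$, and there are $C,\lambda>0$ such that for all $\mu_0\in\mathscr P_1$ and $t\ge0$,
\begin{equation}\label{erg}
W_1(\mu_0P_t,\mu)+\|\mu_0P_t-\mu\|_{\rm Var}\le Ce^{-\lambda t}\int(1+x)\,\mu_0(\d x).
\end{equation}
If $\delta>1$, the process is also strongly ergodic: for some $C,\lambda>0$,
\begin{equation}\label{strong}
\sup_{x\ge0}\|P_t(x,\cdot)-\mu\|_{\rm Var}\le Ce^{-\lambda t},\qquad t\ge0.
\end{equation}

Case {\rm(E)} is impossible under {\rm(1)}, under {\rm(3)}, and under {\rm(2)} with $\alpha\ge1$. When it occurs, the process is ergodic in neither distance.
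\end{theorem}

Thus we prove the statement of \cite{LW} in every case in which it is true. That statement does not exclude (E), and the next example shows that (E) can occur.

\begin{example}\label{ex}
Let
$$\gamma_0(x)=4x-x^2,\quad\gamma_1=0,\quad\gamma_2(x)=(x\wedge1)^{1/4},\quad\nu(\d z)=\I_{\{z\le1\}}z^{-3/2}\,\d z.$$
Then \eqref{sde} is well posed, (2) holds, and \eqref{drift0} holds for both $\delta=1$ and $\delta=2$. However, the process started at $0$ stays at $0$, while the process started at $2$ stays in $[2,\infty)$.
\end{example}

The gap in \cite{LW} is a circular choice of constants in the proof of its Theorem 3.1: $c_2$ is defined from a function that contains $c_3$, and $c_3$ is then defined from $c_2$. Hypotheses that allow the process to move downwards do appear in later work; see \cite[Condition 1.1]{LLWZ} and \cite[(C3)]{LZZ}.

Our proof has three steps, and the simplification lies in the first two.

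First, we let two copies of the process share their large jumps and make their small jumps independently, with a threshold comparable to their distance. Both copies solve \eqref{sde} itself, so there is no new equation to solve, and they cannot cross. The measures $\nu\wedge(\delta_x*\nu)$ of the refined basic coupling are not needed, and (2) and (3) become a single case. A power of the distance then shows that $P_1(x,\cdot)$ is continuous in $x$ in total variation.

Second, we consider the closed set of pairs $(x,y)$ whose laws stay mutually singular for ever. Testing with an exponential at a point where $x+y$ is minimal shows that this set is empty under (1) or when $m=\infty$. One more maximum principle treats $m<\infty$. This replaces the global test functions of \cite{LW} and the irreducibility argument of \cite{LZZ}.

Third, we apply Harris' theorem, whose proof by Hairer and Mattingly \cite{HM} we reproduce. Because the second step uses compactness, our rates are not explicit.

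Several ingredients are borrowed. Reflection of the Brownian motion and concave functions of the distance go back to \cite{LR,CL}. Wang \cite{W} split the jumps at a threshold proportional to the distance; he reflected the small jumps, which requires symmetric noise. Continuity in total variation is derived from a local coupling estimate in \cite[Section 3]{LZZ}, and Lemma \ref{L:cont} has the same pattern. The second step is in the spirit of Bony's maximum principle \cite{Bony}.

Section \ref{s2} constructs the coupling. Section \ref{s3} states a general form of Theorem \ref{t1}, and also the contraction estimates of \cite[Section 3]{LW}, on which Theorem \ref{t1} no longer depends. Section \ref{s4} contains the proofs.

\section{The strong solution and a coupling process}\label{s2}

We first collect some elementary facts about one solution, and then couple two solutions.

\subsection{Basic properties of the strong solution}

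Sufficient conditions for well-posedness can be found in \cite{FL}. We use two of its standard consequences. The solution is strong Markov with respect to the underlying filtration. It is also a non-anticipating functional of its noise, so two solutions with the same initial value agree for as long as their noises do.

Write $D_zf(x)=f(x+z)-f(x)-zf'(x)$. The generator is
$$Lf(x)=\gamma_0(x)f'(x)+\tfrac12\gamma_1(x)f''(x)+\gamma_2(x)\int_0^\infty D_zf(x)\,\nu(\d z).$$
If $h\in C_b^2(\R_+)$ and the continuous function $Lh$ is bounded below, then It\^o's formula and Fatou's lemma give $P_sh(x)-h(x)\ge\Ee^x\int_0^sLh(X_u)\,\d u$. Hence
\begin{equation}\label{small}
\liminf_{s\downarrow0}\frac{P_sh(x)-h(x)}s\ge Lh(x).
\end{equation}

Suppose that for some $a,k>0$,
\begin{equation}\label{lyap}
\gamma_0(x)\le a-kx,\qquad x\ge0.
\end{equation}
Then $e^{kt}(X_t-a/k)$ and $X_t+a(1-t)$ are local supermartingales. They are bounded below on bounded time intervals, so they are supermartingales, and the second is nonnegative on $[0,1]$. Therefore
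\begin{equation}\label{mom}
\Ee^xX_t\le e^{-kt}x+\frac ak,\qquad\Pp^x\Big(\sup_{t\le1}X_t\ge R\Big)\le\frac{x+a}R.
\end{equation}

\subsection{Coupling with independent small jumps}

For $x>y\ge0$ and $r=x-y$, put
\begin{equation}\label{A}\begin{split}
\A f(x,y)={}&(\gamma_0(x)-\gamma_0(y))f'(r)+\tfrac12(\gamma_1(x)+\gamma_1(y))f''(r)\\
&+\int_0^{r/8}\big[\gamma_2(x)D_zf(r)+\gamma_2(y)D_{-z}f(r)\big]\,\nu(\d z)
\end{split}\end{equation}
and
$$q(x,y)=\gamma_1(x)+\gamma_1(y)+\gamma_2(x)\int_0^{r/8}z^2\,\nu(\d z).$$
For concave $f$ we have $D_{\pm z}f\le0$, and Taylor's formula gives
\begin{equation}\label{taylor}
\A f(x,y)\le(\gamma_0(x)-\gamma_0(y))f'(r)+\tfrac12q(x,y)\max_{[r,2r]}f''.
\end{equation}

\begin{proposition}\label{P}
Let $x>y\ge0$. On a common filtered space there are solutions $X,Y$ of \eqref{sde} started at $x,y$, driven by different noises, and a stopping time $T$, such that $U=X-Y$ has the following properties.
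\begin{itemize}
\item[(1)] $U>0$ on $[0,T)$, and $U_T=0$ if $T<\infty$.
\item[(2)] Let $f\in C(\R_+)\cap C^2(0,\infty)$ be nonnegative and concave, let $\lambda,c\ge0$, and let $S\le T$ be a stopping time. If $\A f(X_s,Y_s)\le-\lambda f(U_s)-c$ for $s<S$, then
\begin{equation}\label{super}
\Ee\big[e^{\lambda(t\wedge S)}f(U_{t\wedge S})+c\,(t\wedge S)\big]\le f(x-y),\qquad t\ge0.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $X$ be driven by $(B,N)$, and enlarge the filtered space by an independent copy $N'$ of $N$. For a predictable process $\rho\ge0$, the point process
$$N^\rho=\I_{\{z>\rho_s\}}N+\I_{\{z\le\rho_s\}}N'$$
has compensator $\d s\,\nu(\d z)\,\d u$. A point process with this compensator is a Poisson random measure, independent of any Brownian motion of the same filtration \cite[Theorem II.6.3]{IW}. So there is a solution $Y$ started at $y$ and driven by $(-B,N^\rho)$.

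We choose $\rho$ recursively, starting from $\sigma_0=0$. If $\rho$ is defined up to $\sigma_n<\infty$ and $r_n:=U_{\sigma_n}>0$, continue with $\rho=r_n/4$ up to and including the time
$$\sigma_{n+1}=\inf\{t>\sigma_n:U_t\notin(r_n/2,2r_n)\}>\sigma_n.$$
This does not change $Y$ on $[0,\sigma_n]$. For $t\in(\sigma_n,\sigma_{n+1}]$ we have $U_{t-}\ge r_n/2$. Hence $\gamma_2(X_{t-})\ge\gamma_2(Y_{t-})$, and each jump of $Y$ larger than $r_n/4$ is also made by $X$. It follows that $U\ge r_n/4$ on this interval, so the recursion can continue.

Put $T=\lim_n\sigma_n$ and $\rho=0$ on $[T,\infty)$. If $T<\infty$, then $r_n$ tends to the finite limit $U_{T-}$. This limit is $0$, because $r_{n+1}/r_n\notin(1/2,2)$. Since $\rho_T=0$, any jump at time $T$ is shared, and $U_T=0$.

(2) Before $T$, the process $U$ has drift $\gamma_0(X)-\gamma_0(Y)$ and Brownian coefficient $\sqrt{\gamma_1(X)}+\sqrt{\gamma_1(Y)}$, and all its jumps are compensated. For $z\le\rho$ it jumps by $z$ at rate $\gamma_2(X)\,\nu(\d z)$ and by $-z$ at rate $\gamma_2(Y)\,\nu(\d z)$. For $z>\rho$ it jumps by $z$ at rate $(\gamma_2(X)-\gamma_2(Y))\,\nu(\d z)$. Since $\rho_s\ge U_{s-}/8$ and $f$ is concave, the drift of $f(U)$ in It\^o's formula is at most $\A f(X,Y)$. Thus $e^{\lambda t}f(U_t)+ct$, stopped at $S\wedge\sigma_n$, is a nonnegative local supermartingale. Let $n\to\infty$ and apply Fatou's lemma.
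\end{proof}

Let $h$ be bounded and measurable, or Lipschitz, and put $u_t(x,y)=P_th(x)-P_th(y)$. The strong Markov property of each solution gives
\begin{equation}\label{markov}
u_t(x,y)=\Ee\,u_{t-t\wedge S}(X_{t\wedge S},Y_{t\wedge S})
\end{equation}
for any stopping time $S$. Taking $S=T$ and indicator functions $h$, we obtain
\begin{equation}\label{ci}
d_t(x,y):=\tfrac12\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm Var}\le\Pp(T>t).
\end{equation}

\section{Exponential convergence in the Wasserstein and total variation distances}\label{s3}

We use the normalisation $\|\mu_1-\mu_2\|_{\rm Var}=|\mu_1-\mu_2|(\R_+)$. By duality, $W_1(\mu_1,\mu_2)$ is the supremum of $\mu_1(h)-\mu_2(h)$ over $1$-Lipschitz $h$ with $h(0)=0$. In particular,
\begin{equation}\label{dom}
W_1(\mu_1,\mu_2)+\|\mu_1-\mu_2\|_{\rm Var}\le\int(1+x)\,|\mu_1-\mu_2|(\d x).
\end{equation}
Fix $\theta\in(0,1]$. The first result contains Theorem \ref{t1}.

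\begin{theorem}\label{T:erg}
Suppose that \eqref{lyap} holds, that
\begin{equation}\label{mod}
\limsup_{r\downarrow0}\;r^{\theta-1}\sup_{y\ge0}\big(\gamma_0(y+r)-\gamma_0(y)\big)\le0,
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(N1)] $\gamma_1>0$ on $(0,\infty)$ and $\liminf_{x\to0}\gamma_1(x)/x^{2-\theta}>0$;
\item[(N2)] for some $\alpha\in(\theta,2)$,
$$\liminf_{r\to0}r^{\alpha-2}\int_0^rz^2\,\nu(\d z)>0\quad\text{and}\quad\liminf_{x\to0}\frac{\gamma_2(x)}{x^{\alpha-\theta}}>0.$$
\end{itemize}
If {\rm(E)} fails, then:
\begin{itemize}
\item[(a)] there is a unique invariant probability measure $\mu$, it belongs to $\mathscr P_1$, and \eqref{erg} holds;
\item[(b)] \eqref{strong} holds provided that $\gamma_0\le-\phi$ on some $[R,\infty)$, where $\phi\in C^1[R,\infty)$ is positive and non-decreasing and $\int_R^\infty\d u/\phi(u)<\infty$.
\end{itemize}
If {\rm(E)} holds, then $\delta_0$ is invariant and $P_t(x_*,\cdot)$ does not converge weakly to it.
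\end{theorem}

When the assumptions are uniform in space, so are the estimates.

\begin{theorem}\label{T:con}
Let $l_0,k_2>0$. Let $\Phi\ge0$ be continuous and non-decreasing on $[0,l_0]$, with $\int_0^{l_0}\Phi(r)r^{\theta-2}\,\d r<\infty$. Suppose that
\begin{equation}\label{drift}
\gamma_0(x)-\gamma_0(y)\le\begin{cases}\Phi(x-y),&0\le x-y\le l_0,\\-k_2(x-y),&x-y>l_0.\end{cases}
\end{equation}
Assume either that {\rm(N2)} holds and {\rm(E)} fails, or that for some $k_3>0$,
\begin{equation}\label{unif}
\gamma_1(x)+\gamma_1(y)\ge k_3(x-y)^{2-\theta},\qquad0\le x-y\le l_0.
\end{equation}
Then there are $C,\lambda>0$ such that for all $x,y\ge0$,
\begin{align}
W_1(P_t(x,\cdot),P_t(y,\cdot))&\le Ce^{-\lambda t}|x-y|,&&t\ge0,\label{W}\\
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm Var}&\le Ce^{-\lambda t}|x-y|^{\theta/2},&&t\ge1.\label{TV}
\end{align}
Moreover, {\rm(a)} and {\rm(b)} of Theorem \ref{T:erg} hold.
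\end{theorem}

\begin{remark}
(1) Assumption (A1) of \cite{LW} gives \eqref{unif} with $\theta=2-\beta$. Its Assumption (A2), taken at $y=0$, gives (N2) with $\theta=\alpha-\beta$. Also, \eqref{TV} implies the bound $Ce^{-\lambda t}(1+|x-y|)$ for all $t\ge0$. So, apart from the false case (E), Theorem \ref{T:con} contains Theorems 3.1, 3.2 and 3.5 and Corollary 3.3 of \cite{LW}. We read those results with $l_0>0$, since their conditions on $\gamma_1$ and $\gamma_2$ are empty for $l_0=0$. In that case \eqref{W} still follows from \eqref{super} with $f(r)=r$ and \eqref{markov}.

(2) Condition (N2) allows $\nu$ to be purely atomic and, at the same time, $\gamma_2$ to be constant on intervals. Condition (N1), like (1) in Theorem \ref{t1} but unlike \eqref{unif}, allows $\gamma_1(x)\to0$ as $x\to\infty$.
\end{remark}

\section{Proofs}\label{s4}

\subsection{Lemmas}

The three lemmas are the three steps described in the introduction. Note that $d_t$ is a pseudometric bounded by $1$ and non-increasing in $t$. For any coupling $\Pi$ of $P_s(x,\cdot)$ and $P_s(y,\cdot)$, the semigroup property gives
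\begin{equation}\label{conv}
d_{s+t}(x,y)\le\int d_t\,\d\Pi.
\end{equation}

\begin{lemma}\label{L:cont}
Assume \eqref{lyap} and \eqref{mod}. Let $R\in(0,\infty]$, and suppose that for some $c,l>0$,
\begin{equation}\label{q}
q(x,y)\ge c(x-y)^{2-\theta}\quad\text{whenever }0\le y<x<R\text{ and }x-y\le l.
\end{equation}
Then there is $C_R<\infty$ such that
\begin{equation}\label{holder}
d_1(x,y)\le C_R(x-y)^{\theta/2}+\frac{x+a}R,\qquad x>y\ge0.
\end{equation}
In particular, under {\rm(N1)} or {\rm(N2)}, $d_t$ is continuous on $\R_+^2$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Take $f(r)=r^p$ with $p=\theta/2$. By \eqref{taylor}, \eqref{mod} and \eqref{q},
$$\A f(x,y)\le p\,r^{-p}\big(o(1)-c(1-p)2^{p-3}\big)\quad\text{as }r=x-y\downarrow0,$$
uniformly in $x<R$. So there is $\varepsilon\in(0,1)$ such that $\A f\le-1$ when $r<\varepsilon$ and $x<R$. Let
$$S=T\wedge\inf\{t\ge0:U_t\ge\varepsilon\text{ or }X_t\ge R\}.$$
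By \eqref{super}, $\Ee[U_{1\wedge S}^p+1\wedge S]\le(x-y)^p$. Markov's inequality and \eqref{mom} now give
$$\Pp(T>1)\le\Pp(S>1)+\Pp(U_{1\wedge S}\ge\varepsilon)+\Pp\Big(\sup_{t\le1}X_t\ge R\Big)\le\frac{(x-y)^p}{\varepsilon^p}+\frac{x+a}R.$$
With \eqref{ci}, this proves \eqref{holder}.

Under (N1), $\gamma_1(x)/x^{2-\theta}$ is bounded away from zero on $(0,R]$, so \eqref{q} holds for every finite $R$. Under (N2) it holds even for $R=\infty$, because $\gamma_2(x)\ge\gamma_2(x-y)$. As $R$ is arbitrary, $d_1(x,x')\to0$ when $x'\to x$. Finally, $|d_t(x,y)-d_t(x',y')|\le d_1(x,x')+d_1(y,y')$ for $t\ge1$.
\end{proof}

\begin{lemma}\label{L:over}
Assume \eqref{lyap}, \eqref{mod}, and {\rm(N1)} or {\rm(N2)}. If {\rm(E)} fails, then
\begin{equation}\label{over}
\text{for each }R>0\text{ there is }t>0\text{ such that }\sup_{x,y\le R}d_t(x,y)<1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:cont}, the sets $\{d_n=1\}$, $n\ge1$, are closed. They decrease to a closed symmetric set $Z$ that misses the diagonal. If $Z$ is empty, \eqref{over} follows by compactness. We suppose that $Z\ne\emptyset$ and deduce (E). Applying \eqref{conv} to the product coupling, we get
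\begin{equation}\label{abs}
\big(P_s(x,\cdot)\otimes P_s(y,\cdot)\big)(Z)=1,\qquad(x,y)\in Z,\ s>0.
\end{equation}

(1) Let $(x_*,y_*)$ minimise $x+y$ on $Z$, with $x_*>y_*$. For $v>0$ put $e_v(x)=e^{-vx}$. By \eqref{abs},
$$P_se_v(x_*)\,P_se_v(y_*)\le e_v(x_*)\,e_v(y_*),\qquad s>0.$$
We have $Le_v=v\Psi_ve_v$, where
$$\Psi_v(x)=-\gamma_0(x)+\frac v2\gamma_1(x)+\gamma_2(x)\int_0^\infty\frac{e^{-vz}-1+vz}v\,\nu(\d z)\ge-\gamma_0(x)\ge-a.$$
So \eqref{small} applies and gives $\Psi_v(x_*)+\Psi_v(y_*)\le0$. Hence $\Psi_v(x_*)\le\gamma_0(y_*)$ for all $v$. Letting $v\to\infty$, we find that $\gamma_1(x_*)=0$. Thus (N1) fails, (N2) holds, and $\gamma_2>0$ on $(0,\infty)$. The integral in $\Psi_v$ increases to $m$, so
\begin{equation}\label{bar}
m<\infty\quad\text{and}\quad m\gamma_2(x_*)\le\gamma_0(x_*)+\gamma_0(y_*).
\end{equation}
This already proves the lemma under (N1) or when $m=\infty$.

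(2) In the remaining case we claim that $Z$ misses $(0,\infty)^2$. Otherwise take $(x,y)\in Z$ with $0<y<x$, and with $y$ maximal for this $x$. By (N2), the support of $\nu$ contains a point $z_0\in(0,x-y)$, and then $(x,y+z_0)\notin Z$. Choose open intervals $I\ni x$ and $J\ni y+z_0$ with $J\subset(y,\infty)$ and $(I\times J)\cap Z=\emptyset$. For a nonnegative $h\in C_c^2(J)$ with $h(y+z_0)>0$, the function $Lh$ is bounded and
$$Lh(y)=\gamma_2(y)\int_0^\infty h(y+z)\,\nu(\d z)>0.$$
By \eqref{small}, $P_s(y,J)>0$ for all small $s$. Since $P_s(x,I)\to1$ as $s\downarrow0$, this contradicts \eqref{abs}.

Therefore $y_*=0$. For small $s$ we have $P_s(x_*,(0,\infty))>0$, so the claim and \eqref{abs} force $P_s(0,\cdot)=\delta_0$. Hence $0$ is absorbing and $\gamma_0(0)=0$. Now $d_t(x_*,0)=1$ means that $P_t(x_*,\{0\})=0$. Together with \eqref{bar}, this is (E).
\end{proof}

\begin{lemma}\label{L:harris}
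Conditions \eqref{lyap} and \eqref{over} imply {\rm(a)} and {\rm(b)} of Theorem \ref{T:erg}.
\end{lemma}

\begin{proof}
(a) We follow \cite{HM}. Put $b=a/k$. Choose $t_0>0$ and $\eta\in(0,1)$ such that $e^{-kt_0}\le1/2$ and $d_{t_0}\le1-\eta$ on $[0,8b]^2$. Let $w=\eta/(4b)$ and $\|\xi\|_*=\int(\frac12+wx)\,|\xi|(\d x)$. By \eqref{mom},
$$\|(\delta_x-\delta_y)P_{t_0}\|_*\le d_{t_0}(x,y)+\tfrac12w(x+y)+2wb.$$
The right side is at most $1-\frac12\eta+\frac12w(x+y)$ if $x+y\le8b$, and at most $1+\frac34w(x+y)$ otherwise. In both cases it is at most
$$\kappa\big(1+w(x+y)\big),\qquad\text{where }\kappa=\frac{1+3\eta/2}{1+2\eta}<1.$$
If $\xi\ne0$ is a difference of two elements of $\mathscr P_1$, integrating this bound against $\xi^+(\d x)\,\xi^-(\d y)/\xi^+(\R_+)$ gives $\|\xi P_{t_0}\|_*\le\kappa\|\xi\|_*$.

So $P_{t_0}$ has a unique fixed point $\mu$ in the complete space $(\mathscr P_1,\|\cdot\|_*)$. Each $\mu P_s$ is also a fixed point, and hence $\mu$ is invariant. By \eqref{mom}, $\|\xi P_s\|_*\le2\|\xi\|_*$ for all $s$. Thus
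$$\|\mu_0P_t-\mu\|_*\le2\kappa^{\lfloor t/t_0\rfloor}\|\mu_0-\mu\|_*,$$
and \eqref{erg} follows from \eqref{dom}. Since $P_t(x,\cdot)\to\mu$ for every $x$, there is no other invariant probability measure.

(b) The function $V(x)=\int_R^x\d u/\phi(u)$ is bounded and concave on $[R,\infty)$, and $LV\le-1$ there. Since $X$ has no negative jumps, It\^o's formula shows that $\tau=\inf\{t:X_t\le R\}$ satisfies $\Ee^x\tau\le V(\infty)$ for all $x$. By the strong Markov property and (a),
$$\sup_x\|P_{2t}(x,\cdot)-\mu\|_{\rm Var}\le\frac{2V(\infty)}t+C(1+R)e^{-\lambda t}.$$
So the submultiplicative function $t\mapsto\sup_{x,y}d_t(x,y)$ tends to zero. It therefore decays exponentially, which gives \eqref{strong}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:erg}]
If (E) fails, combine Lemmas \ref{L:over} and \ref{L:harris}. If (E) holds, then $0$ is absorbing by uniqueness. The bounded function $h=P_1(\cdot,\{0\})$ is continuous by Lemma \ref{L:cont}. It satisfies $h(0)=1$ and $P_th(x_*)=0$ for all $t$, which rules out weak convergence to $\delta_0$.
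\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Condition \eqref{drift0} implies \eqref{mod} for every $\theta\in(0,1]$. It also gives $\gamma_0(x)\le\gamma_0(0)-k_2x^\delta$ for $x>l_0$. So \eqref{lyap} holds, and for $\delta>1$ we may take $\phi(x)=k_2x^\delta/2$ with $R$ large. Assumption (1) is (N1) with $\theta=2-\beta$. Each of (2) and (3) implies (N2) with $\theta=\alpha-\beta$. Hence Theorem \ref{T:erg} applies.

Clearly (1) excludes (E). Under (2) or (3) with $\alpha\ge1$, the quantity $\int_0^rz\,\nu(\d z)\ge r^{-1}\int_0^rz^2\,\nu(\d z)$ does not tend to zero with $r$. So $m=\infty$, which again excludes (E).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:con}]
Since $\Phi(r)r^{\theta-1}\le4\int_r^{2r}\Phi(s)s^{\theta-2}\,\d s\to0$ as $r\downarrow0$, condition \eqref{drift} implies \eqref{mod}. It also implies \eqref{lyap}. Under either assumption on the noise, \eqref{q} holds with $R=\infty$ and some $c,l>0$.

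We use a test function of the type found in \cite{LuoW,LW}. For $K>0$ put
$$g(s)=\big(\Phi(s\wedge l_0)+s\big)s^{\theta-2}e^{-s},\qquad G(r)=\int_0^rg(s)\,\d s,\qquad f(r)=\int_0^re^{-KG(s)}\,\d s.$$
Then $0<e^{-KG(\infty)}\le f'\le1$ and $f''=-Kgf'$. Moreover,
\begin{equation}\label{ratio}
\frac{D_{\pm z}f(r)}{f'(r)}=-\int_0^z\big|1-e^{-K(G(r\pm s)-G(r))}\big|\,\d s,\qquad0<z<r.
\end{equation}
Hence $Q_K(x,y):=\A f(x,y)/f'(r)$, where $r=x-y$, is non-increasing in $K$. We bound it in three ranges of $r$.

For $r\le l\wedge l_0$, \eqref{taylor} and \eqref{q} give
$$Q_K(x,y)\le\Phi(r)-\frac{cK}8\big(\Phi(r)+r\big)e^{-2r-KG(2r)}.$$
Taking $K=16/c$, we find $\varepsilon\in(0,l_0)$ such that $Q_K\le-r$ for $r\le\varepsilon$. By monotonicity the same $\varepsilon$ works for every larger $K$.

For $\varepsilon\le r\le l_0$, let $g_*=\min_{[\varepsilon/2,l_0]}g>0$. By \eqref{ratio}, $D_{-z}f(r)\le-\frac12Kg_*z^2f'(r)$ for $z\le r/8$. So \eqref{A} gives
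$$Q_K(x,y)\le\Phi(l_0)-\frac{Kg_*}2\Big[\gamma_1(x)+\gamma_1(y)+\gamma_2(y)\int_0^{\varepsilon/8}z^2\,\nu(\d z)\Big].$$
Put $F=\emptyset$ if \eqref{unif} holds, and $F=\{(x,y):0\le y\le1,\ \varepsilon\le x-y\le l_0\}$ otherwise. In this range of $r$, the bracket is bounded away from zero outside $F$. Fix $K\ge16/c$ so large that $Q_K\le-l_0$ there.

For $r>l_0$, concavity gives $Q_K\le-k_2r$. Since $f(r)\le r$ and $\inf f'>0$, we conclude that $\A f\le-\lambda f$ outside $F$ for some $\lambda>0$.

Now let $h$ be $1$-Lipschitz and $u_s(x,y)=P_sh(x)-P_sh(y)$. After decreasing $\lambda$, there is a constant $C$, independent of $h$, such that
$$|u_s(x,y)|\le Ce^{-\lambda s}f(|x-y|)\quad\text{if }s=0,\text{ or }x=y,\text{ or }(x,y)\in F.$$
The first two cases are clear. The third follows from Theorem \ref{T:erg}(a), because $F$ is bounded and $f(x-y)\ge f(\varepsilon)$ on $F$. For $x>y$, let $S$ be the minimum of $T$ and the entrance time of $(X,Y)$ into the closed set $F$. By \eqref{markov} and \eqref{super},
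$$|u_t(x,y)|\le Ce^{-\lambda t}\,\Ee\big[e^{\lambda(t\wedge S)}f(U_{t\wedge S})\big]\le Ce^{-\lambda t}(x-y).$$
This proves \eqref{W}.

Finally, apply \eqref{conv} to a $W_1$-optimal coupling. By \eqref{holder} with $R=\infty$ and Jensen's inequality,
$$d_{t+1}(x,y)\le C_\infty W_1(P_t(x,\cdot),P_t(y,\cdot))^{\theta/2}.$$
This gives \eqref{TV} with a smaller $\lambda$. It also gives \eqref{over}, so Lemma \ref{L:harris} applies.
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
Assumption (2) holds with $\alpha=1/2$ and $\beta=1/4$. For $r=x-y>0$ we have $\gamma_0(x)-\gamma_0(y)\le4r-r^2$. So \eqref{drift0} holds with $l_0=8$, $k_1=4$, $k_2=1/2$ and $\delta\in\{1,2\}$. Since $m=2$, equation \eqref{sde} reads
$$X_t=X_0+\int_0^t(\gamma_0-2\gamma_2)(X_s)\,\d s+\int_0^t\!\int_0^1\!\int_0^{\gamma_2(X_{s-})}z\,N(\d s,\d z,\d u).$$

We check well-posedness. For any nonnegative solution, $e^{-4t}X_t$ is a supermartingale, so the solution stays at $0$ once it is there. The coefficients are locally Lipschitz on $(0,\infty)$. For $X_0>0$, Picard iteration in $L^1$ therefore gives a pathwise unique strong solution up to the exit time from each interval $(1/n,n)$. Let $\zeta$ be the limit of these times. If $\zeta<\infty$, supermartingale convergence shows that $X_{\zeta-}$ exists and is finite, so it equals $0$. Setting $X=0$ on $[\zeta,\infty)$ gives the unique global solution.

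On $[1,3]$ we have $\gamma_0(x)-2\gamma_2(x)=4x-x^2-2\ge1$. So $X$ increases while it is in $[1,3]$. As it has no negative jumps, the process started at $2$ never goes below $2$.
\end{proof}

\end{document}
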